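# Equation of motion of an acoustically large levitated sphere and its identification from a single periodic record

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The acoustic radiation force on a sphere at rest is known for any size, but the dynamics of a levitated sphere also depend on how this force changes with velocity. Akbarzadeh, Halkon and Oberst addressed this with Sparse Identification of Nonlinear Dynamics (SINDy), obtaining an equation whose thirteen coefficients must be refitted at each excitation amplitude. Here we derive the force on a moving sphere in a shaken plane standing wave in an ideal fluid, to first order in the velocities of sphere and shaker. The sphere may have any size and displacement, and may be elastic or absorbing. Five constants determine the force. Each is an explicit series in the scattering coefficients of the sphere at rest, and none depends on the excitation. The formula recovers the classical limits and predicts negative acoustic damping for small spheres of relaxing material. With gravity and drag it gives a seven-term equation of motion. We prove that, if quadratic drag is present, any one noise-free record containing a reversal of velocity determines all coefficients of this equation, even when the position offset is unknown. In particular, one period-1 cycle suffices.

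## Introduction

A standing sound wave can support an object because scattering transfers mean momentum to it. King [1] calculated this force for rigid spheres, and Gorkov [2] expressed it through a potential for small particles. Partial-wave series cover compressible and elastic spheres of any size [3-5]. In a plane standing wave they all give a force that is sinusoidal in position. They assume that the mean position of the sphere is fixed.

Dynamical models usually evaluate the static force at the instantaneous position and add drag [6,7]. Several studies go further. Silva et al. [8] treated modulated waves acting on a sphere without mean translation. Wang et al. [9] and Williams [10] considered transient and inertial effects for small particles. Roux, Martischang and Baudoin [11] found the Doppler self-force on a translating point monopole, and Rudnick and Barmatz [12] found velocity-dependent forces caused by cavity feedback. In optics, friction on a moving one-dimensional scatterer has been derived from its scattering coefficients [13]. We know of no corresponding acoustic result for a sphere of finite size, where the sound also propagates through the flow around the object.

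Akbarzadeh, Halkon and Oberst [14] instead applied SINDy [15] to period-1 measurements of a large bead in a shaken levitator. They found velocity-dependent terms, with coefficients that vary strongly with shaker amplitude. Such a fit need not be unique. One trajectory determines a model only if the candidate functions are linearly independent along it, and this can fail on periodic orbits [16-18].

We derive the velocity-dependent force from the fluid equations, using the transformation of Taylor [19] and the boundary condition of Myers [20]. We check it against small-object theory and evaluate it at the size used in [14]. We then prove that the resulting library is linearly independent along every oscillating solution.

## Methodology and derivation of the force

The derivation is a perturbation expansion in the sound amplitude, as in [1-5], carried one order further in the slow motion.

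### Describing the levitator and the sphere

The fluid is unbounded, inviscid, barotropic and irrotational, with density $\rho$ and sound speed $c$. The sphere has radius $a$. Its centre of mass has mean height $Z(t)$ and velocity $U=\dot Z$. The shaker displaces the standing wave by $b(t)$, so that the incident velocity potential is

$$\psi_{\rm in}=\frac A2\,\mathrm{Re}\sum_\pm e^{-i\omega t_\pm\mp ikb(t_\pm)},\qquad t_\pm=t\mp z_{\rm lab}/c,\qquad k=\omega/c. \tag{1}$$

We write

$$x=ka,\qquad \theta=2k(Z-b),\qquad F_*=\pi\rho A^2,$$

so that $\theta=\pi$ is a pressure node.

Let $\alpha=kA/c\ll1$, and let $kZ$ and $kb$ be functions of the slow time $\varepsilon\omega t$, with $\varepsilon\ll1$. Then $U/c$ and $\dot b/c$ are $O(\varepsilon)$, and accelerations are $O(\varepsilon^2)$. We keep the radiation force at orders $\alpha^2$ and $\alpha^2\varepsilon$. Neither $x$ nor $\theta$ is assumed small. The source imposes no mean flow at order $\alpha^2\varepsilon^0$, and gravity is neglected in the acoustic problem.

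The body is spherically symmetric, and its mean deformation is $O(\alpha^2)$. At rest, it converts the incident wave $j_n(kr)P_n(\mu)e^{-i\omega t}$, where $\mu=z/r$, into the total field $\tfrac12(\bar h_n+S_nh_n)P_ne^{-i\omega t}$. Here $h_n=j_n+iy_n$, and a bar denotes complex conjugation. The surface value and scaled radial derivative of this field are

$$u_n=\tfrac12\,[\bar h_n(x)+S_nh_n(x)],\qquad v_n=\tfrac x2\,[\bar h_n'(x)+S_nh_n'(x)]. \tag{2}$$

The ratio $\beta_n=v_n/u_n$ is the modal surface admittance, which includes recoil when $n=1$. The Wronskian of $j_n$ and $y_n$ gives

$$u_n\,(xh_n'-\beta_nh_n)=\frac ix,\qquad \mathrm{Im}(u_n\bar v_n)=\frac{1-|S_n|^2}{4x}. \tag{3}$$

A prime on a scattering quantity means $d/dx=(c/a)\,d/d\omega$ for a fixed sphere. We assume that $\beta_n$ and $\beta_n'$ grow at most polynomially in $n$, and that $|xh_n'/h_n-\beta_n|\ge1$ for large $n$. By Eq. (3), all series below then converge faster than geometrically.

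### Removing the mean flow from the wave equation

In coordinates centred on the sphere, the relative velocity is $\nabla\psi$. Bernoulli's equation gives the enthalpy $H$, the excess pressure $p$ and the instantaneous density $\tilde\rho$:

$$H=-\psi_t-\tfrac12|\nabla\psi|^2-\dot Uz+\tfrac12U^2,\qquad p=\rho H+\frac{\rho H^2}{2c^2}+\dots,\qquad \tilde\rho=\rho+\frac{\rho H}{c^2}+\dots \tag{4}$$

Expand $\psi=\Phi+\psi_1+\psi_2+\dots$ in powers of $\alpha$. The flow without sound is

$$\Phi=U(\chi-z),\qquad \chi=-\frac{a^3z}{2r^3},\qquad \mathbf V=\nabla\Phi.$$

It exerts only the added-mass force $-\frac{2\pi}3\rho a^3\ddot Z$.

Let $D=\partial_t+\mathbf V\cdot\nabla$, and let the surface be $r=a+\eta$. Up to $O(\varepsilon^2)$, the acoustic field satisfies $D^2\psi_1=c^2\nabla^2\psi_1$ and $p_1=-\rho D\psi_1$. At $r=a$ it satisfies $\partial_r\psi_1=\eta_t+\nabla_S\cdot(\eta\mathbf V)$, where $\nabla_S$ is the surface gradient [20].

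Following Taylor [19], set

$$\psi_1=f+\Phi f_t/c^2. \tag{5}$$

Since $\nabla^2\Phi=0$ and $\Phi_t=O(\varepsilon^2)$, the convective terms cancel and $f_{tt}=c^2\nabla^2f$. On the sphere $\Phi=-\frac32Ua\mu$, so the surface relations become

$$p_1=-\rho\Big(f_t+\frac{3U}{2a}\mathcal Bf\Big),\qquad f_r=\eta_t-\frac{3U}{2a}\mathcal B^{T}\eta, \tag{6}$$

where

$$\mathcal Bf=x^2\mu f-(1-\mu^2)f_\mu,\qquad \mathcal B^T\eta=x^2\mu\eta+[(1-\mu^2)\eta]_\mu.$$

Far from the sphere $\Phi\to-Uz$. Substituting $z_{\rm lab}=z+Z$ in Eq. (1) and using Eq. (5), the two incident parts of $f$ have phases

$$-\omega t\pm(kz+\theta/2)-kz(U-\dot b)/c+kZ\dot b/c.$$

The last term is a common phase with time derivative $O(\varepsilon^2)$, so it does not affect the force. To first order, the rest equals $-\omega(t\mp z/c)\pm\frac12\theta(t\mp z/c)$. Thus $f$ is driven by two slowly modulated plane waves in a fluid at rest.

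We write every Legendre series as $\sum(2n+1)f_nP_n(\mu)$. The envelope of the $n$th incident partial wave is then $\sigma_n=A\cos(\theta/2+n\pi/2)$, and

$$\dot\sigma_n=\tfrac12\dot\theta\,\sigma_{n+1},\qquad \sigma_{n+2}=-\sigma_n,$$

$$\sigma_n^2=\tfrac12A^2[1+(-1)^n\cos\theta],\qquad \sigma_n\sigma_{n+1}=-\tfrac12A^2(-1)^n\sin\theta. \tag{7}$$

### Extracting the mean force from the momentum balance

Let $\langle\cdot\rangle$ be the average over an acoustic cycle, and let $\oint$ be the surface integral over $r=a$. Continue the exterior fields to $r=a$ by Taylor expansion. The thin signed layer between the body and $r=a$ has mean vertical momentum $-\rho\oint\langle\eta f_z\rangle$ at leading order. Its momentum balance gives the force on the body:

$$F=-\oint\big\langle p\mu+\tilde\rho\,(\psi_z+U)\psi_r\big\rangle+\rho\frac d{dt}\oint\langle\eta f_z\rangle. \tag{8}$$

Put $\varphi=\langle\psi_2\rangle$ and $\mathcal L=f_t^2/(2c^2)-|\nabla f|^2/2$. Equation (5) gives

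$$\nabla\psi_1=\nabla f+\frac{\mathbf Vf_t+\Phi\nabla f_t}{c^2},\qquad D\psi_1=f_t+\mathbf V\cdot\nabla f+\frac{\Phi f_{tt}}{c^2}.$$

In averaged products, the terms containing an undifferentiated $\Phi$ have the form $\Phi\,\partial_t\langle\cdot\rangle=O(\varepsilon^2)$. In the pressure, the two terms proportional to $f_t\mathbf V\cdot\nabla f$ cancel. Using $V_z+U=U\chi_z$, and $V_r=0$ on the sphere, we obtain at order $\alpha^2$

$$\langle p\rangle=\rho\langle\mathcal L\rangle-\rho D\varphi,\qquad \langle\tilde\rho(\psi_z+U)\psi_r\rangle=\rho\langle f_zf_r\rangle-\frac{\rho U}{c^2}\langle f_tf_r\rangle+\rho U\chi_z\varphi_r. \tag{9}$$

The mean flow $\varphi$ is needed only at order $\varepsilon^0$. At that order $\nabla\cdot\langle f_t\nabla f\rangle=0$, so mean continuity makes $\varphi$ harmonic. The layer carries the tangential mass flux $-\rho\langle\eta\nabla_Sf\rangle$, and its mass balance gives

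$$\varphi_r=\langle f_tf_r\rangle/c^2+\nabla_S\cdot\langle\eta\nabla_Sf\rangle\qquad (r=a). \tag{10}$$

Expand $\varphi$ in the harmonics $(a/r)^{l+1}P_l$. On the sphere $\chi_z=P_2$, so the contribution of each harmonic to $\oint(\mu\mathbf V\cdot\nabla\varphi-U\chi_z\varphi_r)$ is proportional to

$$\int_{-1}^1\Big[-\tfrac32\mu(1-\mu^2)P_l'+(l+1)P_2P_l\Big]d\mu=(l-2)\int_{-1}^1P_2P_l\,d\mu=0.$$

Only $\rho\frac d{dt}\oint\mu\varphi$ remains. It involves $l=1$ alone, so $\oint\mu\varphi=-\frac12\oint z\varphi_r$.

Now insert Eq. (10) and integrate by parts. At leading order $\langle\eta f_r\rangle=\langle\eta\eta_t\rangle=0$, so $\langle\eta\nabla_Sf\rangle\cdot\nabla z=\langle\eta f_z\rangle$. The result is

$$F=F_T+\frac{\rho U}{c^2}\oint\langle f_tf_r\rangle+\frac{d\Pi}{dt}, \tag{11}$$

$$F_T=-\rho\oint\langle\mathcal L\mu+f_zf_r\rangle,\qquad \Pi=\rho\oint\Big\langle\tfrac32\eta f_z-\frac{zf_tf_r}{2c^2}\Big\rangle.$$

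### Extracting the coefficients using partial waves

Let $I_n=\int_{-1}^1\mu P_nP_{n+1}\,d\mu=2(n+1)/[(2n+1)(2n+3)]$. The other angular integrals we need are

$$\int\mu(1-\mu^2)P_n'P_{n+1}'=n(n+2)I_n,$$

$$\int(1-\mu^2)P_n'P_{n+1}=-nI_n,\qquad \int(1-\mu^2)P_nP_{n+1}'=(n+2)I_n.$$

All sums run over $n\ge0$. With $g_{-1}=0$, define

$$\begin{aligned}
q_n&=S_n\bar S_{n+1},\qquad w_n=(2n+1)(1-|S_n|^2),\\
g_n&=(n+1)\big[(x^2-n-2)v_nu_{n+1}-(x^2+n)u_nv_{n+1}\big],\\
\tilde g_n&=(n+1)\big[(x^2-n-2)v_n\bar u_{n+1}-(x^2+n)u_n\bar v_{n+1}\big],\\
e_n&=\mathrm{Im}\Big\{(g_n+g_{n-1})\,\frac{(n+1)\bar S_{n+1}+n\bar S_{n-1}}{2n+1}\Big\}.
\end{aligned}\tag{12}$$

To first order in $\varepsilon$, Eq. (11) is the sum of four contributions.

**Modulation of the incident wave.** First omit the $U$ terms in Eq. (6). Suppose modes $n$ and $n+1$ have unit incident amplitudes and reduced frequencies $x_1$ and $x_2$. They contribute $-2\pi\rho(n+1)\,\mathrm{Re}[T_ne^{-i(x_1-x_2)ct/a}]$ to $F_T$, where

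$$T_n(x_1,x_2)=x_1x_2\,u_n(x_1)\bar u_{n+1}(x_2)+X(x_1)Y(x_2),$$

with $X=v_n-nu_n$ and $Y=\bar v_{n+1}+(n+2)\bar u_{n+1}$. For slow envelopes we expand about $x_1=x_2=x$. The frequency offsets become time derivatives, and

$$F_T^{(a)}=-2\pi\rho\sum(n+1)\,\mathrm{Re}\Big[T_n\sigma_n\sigma_{n+1}+\frac{ia}c\big(\dot\sigma_n\sigma_{n+1}\partial_1T_n-\sigma_n\dot\sigma_{n+1}\partial_2T_n\big)\Big].$$

By Eq. (7),

$$\begin{aligned}\frac{F_T^{(a)}}{F_*}={}&\sin\theta\sum(-1)^n(n+1)\,\mathrm{Re}\,T_n\\&+\frac{U-\dot b}c\,x\sum(n+1)\,\mathrm{Im}\big[(\partial_1+\partial_2)T_n-(-1)^n\cos\theta\,(\partial_1-\partial_2)T_n\big].\end{aligned} \tag{13}$$

The Bessel recurrences and $j_{n+1}y_n-j_ny_{n+1}=x^{-2}$ give $T_n(x,x)=\frac i2(q_n-1)$. Hence $(\partial_1+\partial_2)T_n=\frac i2q_n'$.

With the scattering coefficients held fixed, Bessel's equation gives

$$xu_n'=v_n,\qquad xX'=-(n+1)X-x^2u_n,\qquad xY'=(n+1)Y-x^2\bar u_{n+1}.$$

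Adding the variation of the scattering coefficients yields

$$x(\partial_1-\partial_2)T_n=\frac{ix}2\big(S_n'\bar S_{n+1}-S_n\bar S_{n+1}'\big)-2(n+1)T_n+2x^2(v_n\bar u_{n+1}-u_n\bar v_{n+1}). \tag{14}$$

**Stored momentum.** At leading order, the modal amplitudes of $f$, $af_r$ and $\eta$ are $u_n\sigma_n$, $v_n\sigma_n$ and $iv_n\sigma_n/(a\omega)$. The angular integrals give

$$\Pi=\frac{F_*\sin\theta}{2\omega}\sum(-1)^n(n+1)\,\mathrm{Im}\big[(3n+x^2)u_n\bar v_{n+1}+(3n+6-x^2)v_n\bar u_{n+1}\big]. \tag{15}$$

Since $\dot\theta/(2\omega)=(U-\dot b)/c$, the term $d\Pi/dt$ and the contribution of the last term of Eq. (14) add up to

$$-3F_*\frac{U-\dot b}{c}\cos\theta\sum(-1)^n\,\mathrm{Im}\,\tilde g_n.$$

**Flow over the vibrating surface.** Now restore the $U$ terms in Eq. (6). Mode by mode, the body obeys $a\eta_t=\beta_np_1/(i\omega\rho)$. Therefore

$$af_r-\beta f=\frac{3iU}{2xc}\,(\beta\mathcal B-\mathcal B^T\beta)f, \tag{16}$$

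where $\beta$ multiplies mode $n$ by $\beta_n$, and

$$\begin{aligned}(2n+1)(\mathcal Bf)_n&=n(x^2+n-1)f_{n-1}+(n+1)(x^2-n-2)f_{n+1},\\ (2n+1)(\mathcal B^Tf)_n&=n(x^2-n-1)f_{n-1}+(n+1)(x^2+n)f_{n+1}.\end{aligned}$$

Insert $f_n=u_n\sigma_n$ on the right of Eq. (16) and use Eq. (3). The coefficient $o_n=\frac12S_n\sigma_n$ of the outgoing wave $h_n(kr)$ changes by

$$\delta o_n=\frac{3U}{2c}\,\sigma_{n+1}\frac{g_n+g_{n-1}}{2n+1}.$$

By the expression for $T_n(x,x)$, the outgoing waves contribute $4\pi\rho\sum(n+1)\,\mathrm{Im}(o_n\bar o_{n+1})$ to $F_T$. The first variation of this sum is

$$F_T^{(b)}=3\pi\rho\,\frac Uc\sum e_n\sigma_{n+1}^2. \tag{17}$$

**Absorption.** The second identity in Eq. (3) gives

$$\frac{\rho U}{c^2}\oint\langle f_tf_r\rangle=\frac{\pi\rho U}{2c}\sum w_n\sigma_n^2. \tag{18}$$

## Results and discussion

Adding the four contributions gives the radiation force on the moving sphere:

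$$\boxed{\;F=F_*\Big[K\sin\theta-\frac{\dot Z-\dot b}{c}\,(\Gamma_0+\Gamma_1\cos\theta)-\frac{\dot Z}{c}\,(\Lambda_0+\Lambda_1\cos\theta)\Big]\;} \tag{19}$$

with

$$\begin{aligned}
K&=-\tfrac12\sum(-1)^n(n+1)\,\mathrm{Im}\,q_n,\\
\Gamma_0&=-\tfrac x2\sum(n+1)\,\mathrm{Re}\,q_n',\\
\Gamma_1&=\sum(-1)^n\Big[\tfrac x2(n+1)\,\mathrm{Re}\big(S_n'\bar S_{n+1}-S_n\bar S_{n+1}'\big)+(n+1)^2(1-\mathrm{Re}\,q_n)+3\,\mathrm{Im}\,\tilde g_n\Big],\\
\Lambda_0&=-\sum\big(\tfrac32e_n+\tfrac14w_n\big),\qquad
\Lambda_1=\sum(-1)^n\big(\tfrac32e_n-\tfrac14w_n\big).
\end{aligned}\tag{20}$$

The term $K\sin\theta$ is the classical static force [1,3-5]. The other four coefficients are the new result. The $\Gamma$ terms depend on velocity relative to the trap, and the $\Lambda$ terms on velocity relative to the fluid.

Let $m_*$ be the mass including added mass, and let $W$ be the weight less buoyancy. Viscous drag lies outside the derivation. We model it by a linear term together with a quadratic term, the latter as in [14]. The equation of motion is

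$$m_*\ddot Z=F-W-d_1\dot Z-d_2|\dot Z|\dot Z. \tag{21}$$

For every sphere size, its right side contains just seven functions:

$$1,\quad\sin\theta,\quad\dot Z,\quad\dot Z\cos\theta,\quad\dot b,\quad\dot b\cos\theta,\quad|\dot Z|\dot Z.$$

The acoustic coefficients are independent of the amplitude, frequency and waveform of the shaker.

### Acoustically small objects: theoretical benchmarks

**Sound-hard sphere.** For a heavy rigid sphere $v_n=0$, so $\Lambda_0=\Lambda_1=0$ at every size. Write $S_n=e^{2i\delta_n}$ and $\Delta_n=\delta_n-\delta_{n+1}$. Equation (20) becomes

$$\begin{aligned}K&=-\tfrac12\sum(-1)^n(n+1)\sin2\Delta_n,\qquad \Gamma_0=x\sum(n+1)\Delta_n'\sin2\Delta_n,\\ \Gamma_1&=\sum(-1)^n(n+1)\big[2(n+1)\sin^2\Delta_n-x(\delta_n'+\delta_{n+1}')\sin2\Delta_n\big].\end{aligned}\tag{22}$$

For small $x$ we have $\delta_0\simeq-x^3/3$ and $\delta_1\simeq x^3/6$, so

$$K\simeq\tfrac56x^3,\qquad \Gamma_0\simeq\tfrac{11}6x^6,\qquad \Gamma_1\simeq\tfrac19x^6.$$

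This $K$ is the Gorkov value. King's force from one travelling wave of amplitude $A/2$ is $\frac{11}{72}F_*x^6$. Shifting two opposed waves to $x(1\mp U/c)$ and subtracting gives $-\frac{11}6F_*x^6U/c$, in agreement with $\Gamma_0$.

**Absorbing sphere.** A second benchmark tests all four contributions together. Take a small heavy sphere that can only pulsate, with complex compressibility $\kappa/(\rho c^2)$. Then $\beta_0=-\kappa x^2/3$, and $\beta_n=0$ for $n\ge1$.

Put $\ell=\frac23x^3\,\mathrm{Im}\,\kappa$. At order $x^3$,

$$1-\mathrm{Re}\,q_0=\ell,\qquad \mathrm{Im}\,\tilde g_0=e_0=e_1=\ell/2,\qquad w_0=2\ell.$$

Hence $\Gamma_0=x\ell'/2$, $\Gamma_1=(5\ell-x\ell')/2$, $\Lambda_0=-2\ell$ and $\Lambda_1=-\ell/2$. In a fixed trap, the velocity-dependent force is

$$F_*\frac Uc\,(4\ell-x\ell')\sin^2\frac\theta2. \tag{23}$$

This can be checked without partial waves. A small sphere of volume $\mathcal V$, in an ambient flow with velocity $u$ and pressure $p$, feels the classical inviscid force [21]

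$$-\mathcal Vp_z-\tfrac12\rho\mathcal V(U-u)u_z-\frac d{dt}\big[\tfrac12\rho\mathcal V(U-u)\big].$$

Its volume responds to the mean surface pressure $p-\rho(U-u)^2/4$ along its path. In units of $F_*U/c$, the averaged parts of these three terms that are linear in $U$ are

$$\big(\tfrac72\ell-x\ell'\big)\sin^2\tfrac\theta2,\qquad \tfrac12\ell\cos^2\tfrac\theta2,\qquad -\tfrac12\ell\cos\theta.$$

Their sum is Eq. (23).

Since $x\ell'-4\ell=\frac23x^5(\mathrm{Im}\,\kappa/x)'$, the leading acoustic damping at a node is negative whenever $\mathrm{Im}\,\kappa/\omega$ has negative slope. This holds for a material with a single relaxation time $t_r$, where $\mathrm{Im}\,\kappa\propto\omega t_r/(1+\omega^2t_r^2)$. Sound can therefore feed the oscillation of a trapped sphere without the cavity feedback of [12], although viscous drag must also be overcome for the oscillation to grow.

### Application to an acoustically large object

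The bead in [14] has $a=1.87$ mm, which gives $x\approx1.38$ at 40 kHz. We idealize it as sound-hard, so that

$$\tan\delta_n=\frac{j_n'}{y_n'},\qquad \delta_n'=\frac{n(n+1)-x^2}{x^4|h_n'|^2}.$$

**Table 1.** Phase shifts at $x=1.38$, evaluated by hand from these expressions.

| $n$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $\delta_n$ | −0.4363 | 0.1562 | 0.0505 | 0.0035 | 0.0001 |
| $x\delta_n'$ | −0.905 | 0.033 | 0.210 | 0.022 | 0.001 |

Equation (22) gives $K\approx0.54$, $\Gamma_0\approx0.85$ and $\Gamma_1\approx-0.20$. The Gorkov value, $K\approx2.19$, is four times too large.

For small oscillations close to the node, the trap frequency satisfies $\omega_0^2=2kF_*K/m_*$. The acoustic damping coefficient per unit mass is then

$$\gamma_{\rm ac}=\frac{\Gamma_0-\Gamma_1}{2K}\,\frac{\omega_0^2}{\omega}\approx0.96\,\frac{\omega_0^2}{\omega}. \tag{24}$$

This prediction has no fitted parameter. For a 50 Hz trap it gives about $0.4\ \mathrm{s^{-1}}$, compared with a Stokes value of about $0.9\ \mathrm{s^{-1}}$ for a bead of density $25\ \mathrm{kg/m^3}$ in air.

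Expanding Eq. (19) about the node produces odd powers of displacement, and velocity multiplied by even powers of displacement. Both kinds of term occur in the fit of [14]. However, the fitted linear stiffness there varies from 85,680 to 160,985 between excitation amplitudes, and the fitted linear damping is negative. Free-field scattering by a sound-hard sphere of this size gives neither feature. Poor conditioning is one possible cause: on a sinusoidal record, the 21 monomials of degree at most five in displacement and velocity span only 11 dimensions.

### SINDy from a single record

A vibrometer measures $\dot Z$, so $\theta$ is known only up to a constant. We therefore use the ten-function library

$$\mathbf\Theta=\big(\{1,\dot Z,\dot b\}\otimes\{1,\cos\theta,\sin\theta\}\big)\cup\{|\dot Z|\dot Z\}, \tag{25}$$

where $\otimes$ denotes all products. Its span is unchanged by a shift of $\theta$.

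Measure lengths in units of $1/(2k)$, and let $\mathcal T$ be the real span of $1$, $\cos\theta$ and $\sin\theta$. With sinusoidal shaking, Eq. (21) has the form

$$\ddot Z=R_0(\theta)+P_0(\theta)\dot Z+Q_0(\theta)\dot b-d\,|\dot Z|\dot Z,\qquad \theta=Z-b,\quad b=B\sin\Omega t, \tag{26}$$

with $R_0,P_0,Q_0\in\mathcal T$. In this subsection $P_0$ and $P$ are not Legendre polynomials.

**Theorem.** *Let $d$, $B$ and $\Omega$ be nonzero. Let $Z$ solve Eq. (26) on an interval in which $\dot Z$ takes both signs. Then the ten functions in Eq. (25) are linearly independent on that interval. The record therefore determines $R_0$, $P_0$, $Q_0$ and $d$ uniquely.*

**Proof.** We show that two distinct analytic solutions meet at a reversal of velocity, and that no nontrivial relation can hold along both.

*Step 1: behaviour at a reversal.* Let $\dot Z(t_0)=0$ and $\tau=t-t_0$. Replace $|\dot Z|\dot Z$ in Eq. (26) by $0$, $+\dot Z^2$ or $-\dot Z^2$. Let $Z_0$, $Z_+$ and $Z_-$ be the corresponding analytic solutions with the same data at $t_0$.

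The function $Z_0$ is not constant, since otherwise it would solve Eq. (26) and uniqueness would make $Z$ constant. Hence $\dot Z_0=\gamma\tau^j+O(\tau^{j+1})$, with $\gamma\ne0$ and $j\ge1$. It follows that $Z_0$ solves the other three equations up to an error $O(\tau^{2j})$. By Gronwall's inequality, $\dot Z$ and $\dot Z_\pm$ differ from $\dot Z_0$ by $O(\tau^{2j+1})$.

The zeros of $\dot Z$ are therefore isolated, and we can choose one at which the sign changes. Then $Z=Z_+$ on one side of $t_0$ and $Z=Z_-$ on the other. The difference $J=Z_+-Z_-$ satisfies

$$\ddot J=-2d\gamma^2\tau^{2j}+O(\tau^{2j+1}),$$

so $J$ vanishes to order exactly $2j+2\ge4$.

Put $\theta_\pm=Z_\pm-b$ and $\theta_0=\theta(t_0)$. Neither $\theta_+$ nor $\theta_-$ is constant. Otherwise its equation would express the odd function $\ddot b$ as a polynomial in the even function $\dot b$.

*Step 2: consequences of a relation.* Suppose that

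$$R(\theta)+P(\theta)\dot Z+Q(\theta)\dot b+C|\dot Z|\dot Z=0$$

on the interval, with $R,P,Q\in\mathcal T$ and $C$ real. By analytic continuation,

$$R(\theta_\pm)+P(\theta_\pm)\dot Z_\pm+Q(\theta_\pm)\dot b\pm C\dot Z_\pm^2=0 \tag{27}$$

near $t_0$. Subtract these two identities. The coefficient of $\tau^{2j}$ gives $C=0$. The coefficient of $\tau^{2j+1}$ then gives $P(\theta_0)=0$.

*Step 3: the case $Q\equiv0$, $P\not\equiv0$.* Here $\dot Z_\pm=G(\theta_\pm)$ with $G=-R/P$. This meromorphic function stays bounded along $\theta_+\to\theta_0$, so it is analytic at $\theta_0$. Thus $Z_+$ and $Z_-$ solve the same regular initial value problem $\dot Z=G(Z-b)$. This contradicts $J\not\equiv0$.

*Step 4: the case $P\equiv0$, $Q\not\equiv0$.* Here $\dot b=G(\theta_\pm)$, where $G=-R/Q$ is nonconstant and again analytic at $\theta_0$. Since $\dot b-\dot b(t_0)$ vanishes to order at most two, so does $\theta_+-\theta_0$. As $J=O(\tau^4)$,

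$$G(\theta_+)-G(\theta_-)=J\,G'(\theta_+)\,[1+o(1)]\ne0$$

for small $\tau\neq0$. This is a contradiction.

*Step 5: the case $P\not\equiv0$, $Q\not\equiv0$.* Fix either sign, and set $\zeta=e^{i\theta_\pm}$ and $s=e^{i\Omega t}$. Differentiate $\dot Z_\pm=-(R+Q\dot b)/P$ and compare with the equation for $Z_\pm$. This gives

$$(Q/P)\,\ddot b=N(\zeta,\dot b),$$

where $N$ is polynomial in $\dot b$ and rational in $\zeta$. Under $s\mapsto1/s$ at fixed $\zeta$, the left side changes sign and the right side does not. The relation is therefore nontrivial, and $\zeta$ is an algebraic function of $s$.

Since $\dot\theta_\pm=\Omega s\zeta'(s)/\zeta$, both Eq. (27) and the equation for $Z_\pm$ are rational identities in $s,\zeta,\zeta',\zeta''$. They hold on every branch of $\zeta$. Consider any point above $s_1=e^{i\Omega t_1}\ne0,\infty$, and now let $\tau=t-t_1$.

At this point $\zeta$ has no zero or pole, for there $\dot\theta_\pm$ would be unbounded. Indeed, $P$ is real, nonzero and has a root, so it contains both $\zeta$ and $1/\zeta$. The ratios $R/P$ and $Q/P$ thus stay bounded as $\zeta\to0$ or $\infty$, and Eq. (27) bounds $\dot\theta_\pm$.

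Hence $\theta_\pm$ has a Puiseux expansion in $\tau$ with nonnegative exponents. Suppose it contains a noninteger exponent, and let $\nu$ be the smallest. Then $\ddot\theta_\pm$ contains $\tau^{\nu-2}$ with a nonzero coefficient. The differential equation expresses $\ddot\theta_\pm$ as a quadratic polynomial in $\dot\theta_\pm$, with coefficients analytic in $(\theta_\pm,t)$.

- If $\nu<1$, this polynomial is $O(\tau^{2\nu-2})=o(\tau^{\nu-2})$.
- If $\nu>1$, its noninteger exponents are at least $\nu-1$.

Both cases are impossible, so $\zeta$ is unbranched over $\mathbb C\setminus\{0\}$.

It follows that $\zeta$ is a rational function of $s^{1/M}$ for some positive integer $M$. It has no zeros or poles away from $0$ and $\infty$, so it is a monomial. Thus $\theta_+$ and $\theta_-$ are both affine in $t$. They share their initial data, so $J\equiv0$, a contradiction.

We conclude that $P\equiv Q\equiv0$. Then $R(\theta_+)=0$ with $\theta_+$ nonconstant, so $R\equiv0$. ∎

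The theorem needs no assumption of genericity, small amplitude or chaos. It applies to one cycle of any nonconstant periodic response. The fit separates the acoustic terms from the modelled drag, except that $\Lambda_0$ and $d_1$ multiply the same function.

The condition $d\ne0$ cannot simply be dropped. Every solution of $\dot Z=-\sin\theta$ also solves

$$\ddot Z=-\sin\theta-(1+\cos\theta)\dot Z+\dot b\cos\theta.$$

The solution with $\theta(0)=0$ reverses its velocity at $t=0$, yet the library is dependent along it.

For sufficiently fine sampling, the theorem gives a library matrix $\mathbf\Theta$ with smallest singular value $\sigma_{\min}>0$. Let $\boldsymbol\xi$ be the true coefficients, $\mathbf E$ the error in the matrix and $\mathbf e$ the error in the accelerations. If $\|\mathbf E\|<\sigma_{\min}$, the least-squares error is $(\mathbf\Theta+\mathbf E)^+(\mathbf e-\mathbf E\boldsymbol\xi)$, and the standard bound applies:

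$$\|\hat{\boldsymbol\xi}-\boldsymbol\xi\|\le\mathcal E:=\frac{\|\mathbf e\|+\|\mathbf E\|\,\|\boldsymbol\xi\|}{\sigma_{\min}-\|\mathbf E\|}. \tag{28}$$

Any threshold $\lambda$ with $\mathcal E<\lambda<\min_{\xi_i\ne0}|\xi_i|-\mathcal E$ then selects exactly the true terms. Refitting on those terms preserves the bound, so thresholded least squares stops there.

The theorem gives no uniform lower bound on $\sigma_{\min}$, and small oscillations will be poorly conditioned. Because the coefficients do not depend on the excitation, records at different amplitudes and frequencies can be stacked using a common position reference. Stacking cannot decrease $\sigma_{\min}$.

## Conclusion

We derived the radiation force on a moving sphere of arbitrary size in a shaken standing wave, including all terms linear in the velocities. Equations (19)-(21) replace a thirteen-coefficient fit for each excitation amplitude with one seven-term equation, whose acoustic coefficients follow from the scattering properties of the sphere at rest. The acoustic damping is an appreciable fraction of Stokes drag for a sound-hard bead of the size used in [14], and it is negative at leading order for small relaxing spheres. We also proved that one period-1 cycle determines the equation uniquely when quadratic drag is present.

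The force law is a perturbation result for an ideal fluid and plane waves. It omits boundary-layer streaming, wakes, beam focusing, reflections from the transducers and any change in their output caused by shaking. It has not been compared with measurements here. Equation (24) offers a direct test, provided the contribution of streaming to the damping is assessed separately.

## Data availability

No experiments or simulations were performed, and no data were generated.
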